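\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Hc}{\mathbb{C}_{\geq 0}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{frontmatter}
\title{Oscillation in open chemical reaction networks:\\ a classification up to isomerisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A species in a chemical reaction network (CRN) often stands for several forms of a molecule which interconvert by first order reactions. A network obtained by making such forms explicit is termed a refinement. We determine exactly which fully open CRNs, of any size and molecularity, have a refinement admitting a linearly stable periodic orbit with mass action kinetics. The criterion is combinatorial and can be checked in linear time. When it fails, no refinement admits such an orbit with any kinetics in which rates increase with reactant concentrations. Thus preservation of an orthant order and contraction in the $\ell^1$ norm are the only obstructions to stable oscillation which survive refinement. A second criterion settles the existence of periodic orbits of any stability. If no reaction has more than two reactant molecules, the oscillatory refinement can be chosen without duplicating any non-flow reaction. The proofs rest on a mass action oscillator built around a single bimolecular reaction, which turns arbitrarily weak feedback into a supercritical Hopf bifurcation.
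\end{abstract}
\end{frontmatter}

\section{Introduction and context of the paper}

Which chemical reaction networks (CRNs) can oscillate? Two bodies of theory bear on this question. One excludes periodic orbits, or stable periodic orbits, using monotonicity \cite{hirsch,AHS}, contraction \cite{maeda,BG} or compound matrices \cite{AAS}. The other produces periodic orbits, by bifurcation \cite{vassenaHopf,BSV} or by inheritance from smaller networks. Banaji \cite{banaji} proved that a fully open mass action CRN oscillates whenever it contains a fully open oscillatory subnetwork, and set out the goal of closing the gap between the two theories. The inheritance theory has since been much extended \cite{banajiSplit,BBHinherit}, and several families of smallest oscillators have been classified \cite{BB,BBHthree}. These exact answers concern networks with very few species or reactions.

Here we close the gap for a closely related question, for all fully open networks at once. A species in a model is usually a lump \cite{weikuo}: it represents conformations, immature forms or locations of a molecule, linked by first order steps which the model omits. We call a network in which such forms are made explicit a \emph{refinement} of the original, and ask which CRNs have an oscillatory refinement. Equivalently, we ask when the absence of oscillation can be inferred without knowing the hidden first order steps.

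Theorems~\ref{thmstable} and~\ref{thmosc} give a complete answer. For reversible networks it is particularly short.

\begin{prop}\label{proprev}
A reversible, fully open CRN has a refinement admitting stable oscillation with mass action kinetics if and only if one of its reactions involves at least three molecules, counting both sides.
\end{prop}

In general, the network is divided into strongly connected modules. It has a stably oscillating refinement exactly when some module contains a reaction involving at least three of its molecules, and also fails a sign condition. The sign condition is the absence of negative feedback in the sense of Thomas \cite{thomas}, so the result is a converse to Thomas's rule in which stoichiometry and mass action kinetics are respected.

The necessity of these conditions follows from standard arguments \cite{hirsch,AHS,maeda}. What is new is their sufficiency. The difficulty is that isomerisation cannot amplify a flux, and mass action kinetics offers no steep response functions. Consequently the familiar recipe of delayed negative feedback with high gain is unavailable in, for example, $X+Y\to X$. We use resonance instead. A long cycle of isomerisations is a weakly damped oscillator, which arbitrarily weak feedback can destabilise. A fast bimolecular reaction limits the amplitude by passing energy to the second harmonic.

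The closest earlier work concerns intermediates and delays. Intermediates preserve multistationarity \cite{FW} and oscillation \cite{banajiSplit}, and \cite{CMPY} gives sufficient conditions for linear stability under all delays. The recipes in \cite{BSV} give sufficient conditions for periodic orbits with parameter-rich kinetics. None of these is a characterisation. Several ideas in the construction are borrowed: chains of first order steps as delays \cite{macdonald}, the destabilisation of an ``active'' system by a passive load \cite{chua}, harmonic balance at a Hopf point \cite{meeschua}, and amplitude limitation by harmonics, as in resonant acoustics \cite{chester}.

The results concern the family of refinements of a network. They do not decide whether each individual member of the family oscillates, and the refinements constructed may have many forms.

\subsection{Notational preliminaries}

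We write $x\gg0$ for a vector with positive entries, $e_X$ for the unit vector indexed by $X$, and $x^y=\prod_i x_i^{y_i}$. The closed right half plane is $\Hc$. A matrix is \emph{Hurwitz} if it has no eigenvalue in $\Hc$. Its spectral radius is $\rho(\cdot)$. Inequalities between matrices are entrywise. The Perron--Frobenius theory is used as in Chapter~8 of \cite{HJ}.

\section{Periodic orbits}

A nonconstant periodic solution of an autonomous ODE has the Floquet multiplier $1$. It is \emph{hyperbolic} if its remaining multipliers lie off the unit circle, and \emph{linearly stable} if they lie inside it. We need two standard results.

\begin{lemma}[Hopf bifurcation; Chapters 3 and 5 of \cite{kuznetsov}]\label{lemhopf}
Consider an analytic family of vector fields with parameter $\sigma$ and a fixed equilibrium. Suppose that a pair of simple eigenvalues $\lambda(\sigma),\overline{\lambda(\sigma)}$ crosses the imaginary axis with nonzero speed at $\sigma=\sigma^*$, where $\lambda(\sigma^*)\neq0$ and there are no other imaginary eigenvalues. Then a smooth branch of periodic solutions, with amplitude $\epsilon$ and parameter $\sigma(\epsilon)$, emerges from the equilibrium. If
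\[
\re\lambda(\sigma(\epsilon))=\ell\epsilon^2+o(\epsilon^2),\qquad \ell>0,
\]
these solutions are hyperbolic for small $\epsilon>0$. They are linearly stable if, in addition, all other eigenvalues at $\sigma^*$ have negative real part.
\end{lemma}

\begin{lemma}[Theorems 13.1 and 13.2 of \cite{fenichel}]\label{lemfen}
Consider a smooth system $\dot u=F(u,v,\delta)$, $\delta\dot v=H(u,v,\delta)$ with $v$ scalar. Suppose that $H(u,h(u),0)=0$ and $\partial_vH(u,h(u),0)<0$ for a smooth function $h$. If $\dot u=F(u,h(u),0)$ has a hyperbolic (resp., linearly stable) periodic orbit, then so does the full system, nearby, for all small $\delta>0$.
\end{lemma}

\section{Background on CRNs}

A CRN is a finite set of species and of reactions $y\to y'$, where the \emph{complexes} $y\ne y'$ are nonnegative integer combinations of species. Occurrences of species in $y$ and $y'$, counted with multiplicity, are \emph{reactant molecules} and \emph{product molecules}. The reactions $0\to X$ and $X\to0$ are the \emph{inflow} and \emph{outflow} of $X$. A CRN is \emph{fully open} if it includes both of these \emph{flows} for every species. An \emph{induced subnetwork} is obtained by deleting some reactions, and deleting some species from the reactions which remain.

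Concentrations evolve according to $\dot x=\sum_r v_r(x)(y_r'-y_r)$. With \emph{positive general kinetics}, each $v_r$ is positive and $C^1$ for $x\gg0$, has positive derivative with respect to each of its reactants, and is independent of the other species. With \emph{mass action kinetics}, $v_r=\kappa_rx^{y_r}$ with $\kappa_r>0$. Following \cite{banaji}, a fully open CRN \emph{admits an NPPO} (resp., \emph{SPPO}) if some allowed choice of rates gives a hyperbolic (resp., linearly stable) positive periodic orbit.

\begin{lemma}[Proposition 1.1, with Theorem 2 and the remarks following it, in \cite{banaji}]\label{leminherit}
If an induced subnetwork of a fully open CRN has a hyperbolic (resp., linearly stable) positive periodic orbit with mass action kinetics, then the whole CRN admits an NPPO (resp., SPPO) with mass action kinetics.
\end{lemma}

\subsection{Refinements}

\begin{defn}[Refinement]
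Let $\cR$ and $\cR'$ be fully open CRNs, and let $\pi$ be a surjection from the species of $\cR'$ to those of $\cR$, extended linearly to complexes. The species in $\pi^{-1}(X)$ are the \emph{forms} of $X$. We call $\cR'$ a \emph{refinement} of $\cR$ if:
\begin{enumerate}[label=(\roman*)]
\item each reaction of $\cR'$ is either an \emph{isomerisation} $F\to F'$ between forms of one species, or a \emph{lift}, namely a reaction which $\pi$ maps to a reaction of $\cR$;
\item each reaction of $\cR$ has a lift;
\item isomerisations lead from each form of a species to every other form of it.
\end{enumerate}
The refinement is \emph{strict} if each non-flow reaction of $\cR$ has exactly one lift.
\end{defn}

Every fully open CRN is a refinement of itself. A strict refinement has exactly as many nonlinear reactions as the original.

A \emph{truncated lift} is a lift from which some molecules (possibly none) have been deleted. A \emph{fragment} of $\cR$ is a CRN on forms of species of $\cR$ whose reactions are flows, isomerisations and truncated lifts.

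\begin{lemma}\label{lemfrag}
If a fragment of $\cR$ has a hyperbolic (resp., linearly stable) positive periodic orbit with mass action kinetics, then some refinement of $\cR$ admits an NPPO (resp., SPPO) with mass action kinetics. The refinement can be taken strict if the fragment uses no non-flow reaction of $\cR$ twice.
\end{lemma}
\begin{proof}
Add a spare form of each species. Use the spare forms to restore the deleted molecules, and to lift the reactions not yet used. Add all flows and isomerisations. The result is a refinement containing the fragment as an induced subnetwork, so Lemma~\ref{leminherit} applies.
\end{proof}

\subsection{Modules}

The \emph{influence graph} of $\cR$ has the species as vertices. It has an arc from $X$ to $Y\neq X$ if some reaction has $X$ as a reactant and $Y$ as a product or reactant. Its strongly connected components are the \emph{modules} of $\cR$. The reactants of a reaction, if there are any, lie in a single module, to which the reaction \emph{belongs}. The \emph{size} of such a reaction is the number of its reactant and product molecules which lie in this module.

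\begin{defn}[Active, nonlinear and balanced modules]
A module $\cM$ is
\begin{itemize}
\item \emph{active} if some reaction belonging to it has size at least $3$;
\item \emph{nonlinear} if some reaction belonging to it has at least two reactant molecules;
\item \emph{balanced} if there are signs $s\colon\cM\to\{1,-1\}$ such that, in each reaction belonging to $\cM$, any two reactant molecules have opposite signs, and each reactant molecule has the sign of each product molecule in $\cM$.
\end{itemize}
\end{defn}

An unbalanced module is nonlinear, since otherwise $s\equiv1$ would balance it. The modules and all three properties can be found in linear time, by computing strongly connected components and a two-colouring.

\subsection{Capacities, fluxes and transfer functions}\label{secelements}

At a positive equilibrium of a mass action system, call the concentration of a species its \emph{capacity}, and the rate of a reaction its \emph{flux}. Any positive capacities $C_i$ and fluxes $q_r$ for which each species is produced and consumed equally arise from some rate constants. A species whose consumption exceeds its production can be brought into balance with an inflow. In terms of concentrations $x_i$ normalised to be $1$ at the equilibrium,
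\[
C_i\dot x_i=\sum_r q_rx^{y_r}(y_r'-y_r)_i .
\]

Suppose that an extra flux $e^{\lambda t}$ is fed into one species of the linearised system, and that the rate of some reaction responds by $T(\lambda)e^{\lambda t}$. We call $T$ the \emph{transfer function}. It is unchanged when all capacities and fluxes are multiplied by one constant. We use three elements.

\smallskip\noindent\textbf{Relay.} This is a form consumed only by first order reactions, its \emph{exits}, with total flux $q$, and having capacity $\theta q$. The transfer function to its total exit rate is $(1+\theta\lambda)^{-1}$. The response is shared among the exits in proportion to their fluxes.

\smallskip\noindent\textbf{Line.} This is a chain of $n$ relays with $\theta=\pi/n$, joined by isomerisations. Its transfer function $G(\lambda)=(1+\pi\lambda/n)^{-n}$ satisfies $G(0)=1$, $|G|\le1$ on $\Hc$, and $G(i)\to-1$ as $n\to\infty$.

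\smallskip\noindent\textbf{Annihilator.} This consists of $d\in\{2,3\}$ forms of capacity $\theta$, consumed together by $F_1+\dots+F_d\to0$ with flux $q$. Each form also has one first order exit with flux $1$. With inputs $u_j$, the linearised equations are $(1+\theta\lambda)x_j+q\sum_lx_l=u_j$. The transfer functions from a form to its own exit, and to the exit of another form, are therefore
\begin{equation}\label{eqann}
\frac{(d-1)/d}{1+\theta\lambda}+\frac{1/d}{1+\theta\lambda+dq}
\qquad\text{and}\qquad
\frac{-q}{(1+\theta\lambda)(1+\theta\lambda+dq)}.
\end{equation}
On $\Hc$ their moduli are greatest at $0$. As $q\to\infty$ and $\theta\to0$, with $\lambda$ fixed, they tend to $(d-1)/d$ and $-1/d$.

\smallskip
Each of these elements has a Hurwitz Jacobian matrix.

\section{Results on oscillation in refinements}

\begin{thm}[Stable oscillation]\label{thmstable}
For a fully open CRN $\cR$, the following are equivalent.
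\begin{enumerate}[label=(\alph*)]
\item Some refinement of $\cR$ admits an SPPO with mass action kinetics.
\item Some refinement of $\cR$ admits an SPPO with positive general kinetics.
\item $\cR$ has a module which is active and unbalanced.
\end{enumerate}
If no reaction of $\cR$ has more than two reactant molecules, the refinement in (a) can be taken strict.
\end{thm}

\begin{thm}[Oscillation of any stability]\label{thmosc}
For a fully open CRN $\cR$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Some refinement of $\cR$ admits an NPPO with mass action kinetics.
\item Some refinement of $\cR$ has a nonconstant positive periodic solution for some choice of mass action rate constants.
\item $\cR$ has a module which is active and nonlinear.
\end{enumerate}
If no reaction of $\cR$ has more than two reactant molecules, the refinement in (a) can be taken strict.
\end{thm}

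In both theorems (a) clearly implies (b). Section~\ref{secforbid} shows that (b) implies (c). Sections~\ref{secosc} and~\ref{secper} show that (c) implies (a).

\subsection{Modules which forbid oscillation}\label{secforbid}

Consider a nonconstant positive periodic solution of a refinement $\cR'$ with positive general kinetics. Order the modules of $\cR$ so that arcs between modules point forwards. The equations of $\cR'$ are then block triangular, with blocks $\pi^{-1}(\cM)$.

Let $\cM$ be the first module on whose forms the solution is nonconstant, and let $x(t)$ be the corresponding component. Inflows, and reactions belonging to earlier modules, proceed at constant rates and consume no form of a species in $\cM$. Hence
\begin{equation}\label{eqblock}
\dot x=x_{\mathrm{in}}+\sum_r v_r(x)\gamma_r,\qquad x_{\mathrm{in}}\gg0 .
\end{equation}
The sum is over the isomerisations within the block and the lifts of reactions belonging to $\cM$, and $\gamma_r$ is the restriction of $y_r'-y_r$ to the block. Let $J(t)$ be the Jacobian matrix of \eqref{eqblock} along the solution. Then $\dot x$ is a nonzero periodic solution of $\dot z=J(t)z$.

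\smallskip\noindent\emph{The module $\cM$ is active.} Suppose not. Then each reaction in \eqref{eqblock} involves at most two molecules of the block, so each of its reactants $F$ satisfies
\[
\gamma_{r,F}+\sum_{F'\ne F}|\gamma_{r,F'}|\le0 .
\]
For the outflow of $F$ the inequality is strict. Therefore $J_{FF}+\sum_{F'\neq F}|J_{F'F}|$ is negative and bounded away from zero along the orbit. Every solution of $\dot z=J(t)z$ then decays in the $\ell^1$ norm, a contradiction.

\smallskip\noindent\emph{With mass action kinetics, $\cM$ is nonlinear.} Suppose not. Then \eqref{eqblock} reads $\dot x=x_{\mathrm{in}}+Lx$, where $L$ has nonnegative off-diagonal entries. The time average $\bar x\gg0$ satisfies $-L\bar x\gg0$, so $L$ is Hurwitz. Again there is no nonconstant periodic solution.

\smallskip\noindent\emph{If the orbit is linearly stable, $\cM$ is unbalanced.} By block triangularity, the multipliers of $x(t)$ are among those of the full orbit. So its monodromy matrix has spectral radius $1$, and $1$ is a simple eigenvalue with eigenvector $\dot x(0)$.

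Suppose that $\cM$ is balanced. Give each form the sign of its species, and let $S$ be the diagonal matrix of these signs. Then $SJ(t)S$ has nonnegative off-diagonal entries, so the solution operators of $\dot z=SJ(t)Sz$ are nonnegative. By the Perron--Frobenius theorem, one of $\pm S\dot x(0)$ is nonnegative. The same then holds for all $t\geq0$. Each coordinate of $x(t)$ is thus monotone as well as periodic, a contradiction.

This proves that (b) implies (c) in both theorems.

\subsection{An oscillator built around one bimolecular reaction}\label{secosc}

We consider mass action fragments made of three parts, with parameters $c,k,K,\tau,V>0$ and an integer $N$.

\begin{enumerate}
\item The \emph{port} is a truncated lift with two reactant forms $A$ and $B$, of capacities $1$ and $c$. It has flux $V$. Each of $A$ and $B$ also has a first order exit with flux $k$.
\item The \emph{ring} is a cycle of isomerisations $A\to F_1\to\dots\to F_N\to A$, each with flux $K$. Each $F_j$ has capacity $K\tau/N$.
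\item The \emph{periphery} is a fragment on further forms, with given capacities and fluxes, and with a Hurwitz Jacobian matrix. It delivers material to $A$ and $B$ by isomerisations whose fluxes are less than $1$. When it is attached, all its capacities and fluxes are multiplied by $V$.
\end{enumerate}
Positive inflows then bring $A$ and $B$ into balance. The periphery is fed in one of two ways.
\begin{description}
\item[Type 1.] The port produces one molecule of a form in the periphery. The exits of $A$ and $B$ are outflows, and nothing is delivered to $B$.
\item[Type 2.] The port has no products. The exits of $A$ and $B$ are isomerisations to forms in the periphery. These forms have positive inflows, which are reduced to compensate; this is possible for large $V$.
\end{description}

Write the normalised concentrations of $A$, $B$, $F_j$ and the periphery as $1+\alpha$, $1+\beta$, $1+f_j$ and $1+\xi/V$. Put $\varphi=V\big((1+\alpha)(1+\beta)-1\big)$ and $f_0=\alpha$. The equations are
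\begin{equation}\label{eqfull}
\begin{aligned}
\dot\alpha&=-\varphi-k\alpha+K(f_N-\alpha)+p_A,\\
c\dot\beta&=-\varphi-k\beta+p_B,\\
(\tau/N)\dot f_j&=f_{j-1}-f_j,\\
\dot\xi&=J_0\xi+\varphi\, b_0+\alpha\, b_A+\beta\, b_B+O(1/V).
\end{aligned}
\end{equation}
Here $J_0$ is Hurwitz, $p_A$ and $p_B$ are linear in $\xi$, and the remainder is polynomial in $\xi$ and $1/V$. The vectors $b_0,b_A,b_B$ are constant, with $b_A=b_B=0$ in type~1 and $b_0=0$ in type~2.

The equations for $z=\alpha-c\beta$, for $f$, and for $\xi+c\beta b_0$ do not contain $\varphi$. Take these as slow variables and $\beta$ as the fast variable, with $\delta=1/V$. At fixed $z$, the derivative of $(1+\alpha)(1+\beta)$ with respect to $\beta$ is positive. So Lemma~\ref{lemfen} applies, with critical manifold
\begin{equation}\label{eqconstraint}
(1+\alpha)(1+\beta)=1 .
\end{equation}
We call the resulting analytic ODE the \emph{limit system}. It is \eqref{eqfull} with the remainder dropped and with $\varphi$ determined by the constraint \eqref{eqconstraint}, which is its only nonlinearity.

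Now eliminate $f$, $\xi$ and $\varphi$ from the linear equations. For components proportional to $e^{\lambda t}$, $\lambda\in\Hc$, with coefficients denoted by hats, we get
\begin{equation}\label{eqlure}
\big(\Phi(\lambda)+\lambda+U(\lambda)\big)\hat\alpha=\big(c\lambda+W_c(\lambda)\big)\hat\beta,
\qquad
\Phi(\lambda)=K\Big(1-\Big(1+\frac{\lambda\tau}{N}\Big)^{-N}\Big).
\end{equation}
The functions $U$ and $W_c$ are as follows.
\begin{itemize}
\item In type 1, write $\hat p_A=g(\lambda)\hat\varphi$. Then $U=k$ and $W_c=k-(c\lambda+k)g$.
\item In type 2, write $\hat p_A-\hat p_B=g_A(\lambda)\hat\alpha-g_B(\lambda)\hat\beta$. Then $U=k-g_A$ and $W_c=k-g_B$.
\end{itemize}
Both are real rational functions, bounded on $\Hc$.

\begin{prop}\label{proposc}
Fix $k$, and suppose that a periphery is given for each large $c$. Assume that $U$ is independent of $c$, and that $W_c\to W$ uniformly on $\Hc$ as $c\to\infty$. Suppose that $Z=U+W$ satisfies
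\[
Z(0)\neq0,\qquad \re Z(i\omega_1)<0\quad\text{for some }\omega_1>0 .
\]
Then, for suitable $c,N,K,\tau$ and $V$, the fragment has a hyperbolic positive periodic orbit. If $Z(0)>0$, this orbit is linearly stable.
\end{prop}

\begin{proof}
By Lemma~\ref{lemfen}, it suffices to find such an orbit in the limit system. Put
\[
Z_c=U+W_c,\qquad E(\lambda)=c\lambda+W_c(\lambda),\qquad
\Delta(\lambda)=\Phi(\lambda)+(1+c)\lambda+Z_c(\lambda).
\]
The linearised constraint is $\beta=-\alpha$. By a Schur complement, the characteristic polynomial of the limit system is a constant multiple of
\[
\Delta(\lambda)\,(1+\lambda\tau/N)^N\det(\lambda I-J_0).
\]
So its eigenvalues in $\Hc$ are the zeros of $\Delta$, with multiplicity.

\smallskip\noindent\emph{Step 1: choice of frequency.} As $Z$ is bounded, $-\re Z(i\omega)/\omega^2$ attains a positive maximum $\sigma_\infty$ on $[\omega_1,\infty)$. Fix $\omega$ to be the largest point where it does so. Then $\re Z(im\omega)+\sigma_\infty m^2\omega^2>0$ for each integer $m\ge2$. By boundedness of $Z$, this quantity exceeds a fixed positive multiple of $m^2$.

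Put $\sigma_c=-\re Z_c(i\omega)/\omega^2$, so that $\sigma_c\to\sigma_\infty$. For large $c$, therefore, $\sigma_c>0$, the number $Z_c(0)$ has the sign of $Z(0)$, and
\begin{equation}\label{eqharm}
\re Z_c(im\omega)+\sigma_cm^2\omega^2>0\qquad(m\ge2).
\end{equation}
Set $\tau=2\pi/\omega$ and $K=2\sigma N/\tau^2$. The bifurcation parameter $\sigma$ ranges over a small interval about $\sigma_c$. In Steps 2 and 3, $c$ is fixed and $N\to\infty$.

\smallskip\noindent\emph{Step 2: the spectrum.} Let $\lambda\in\Hc$ be a zero of $\Delta$, and put $G_N=(1+\lambda\tau/N)^{-N}$. Taking real parts gives
\[
K(1-|G_N|)\le\sup_{\Hc}|Z_c|,
\]
so $|G_N|^{-2}\le1+O(1/N)$. On the other hand,
\[
|G_N|^{-2}\ge(1+|\lambda|^2\tau^2/N^2)^N\ge1+|\lambda|^2\tau^2/N .
\]
Hence $\lambda$ is bounded independently of $N$. It follows that $1-G_N=O(1/N)$, and so $e^{-\lambda\tau}=1+O(1/N)$. Thus
\begin{equation}\label{eqzeta}
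\lambda=im\omega+\frac{\zeta}{K\tau},
\end{equation}
where the integer $m$ and the complex number $\zeta$ are bounded.

We have $G_N=\exp\big(-\lambda\tau+\lambda^2\tau^2/(2N)+O(N^{-2})\big)$ for bounded $\lambda$. In the coordinate \eqref{eqzeta}, this gives
\begin{equation}\label{eqlimit}
\Delta\to\zeta-\zeta_m,\qquad
\zeta_m=-\sigma m^2\omega^2-i(1+c)m\omega-Z_c(im\omega).
\end{equation}
The convergence is locally uniform in $\zeta$ and $\sigma$, together with derivatives.

For large $N$, Rouch\'e's theorem gives exactly one zero near each $\zeta_m$, and it is simple. By \eqref{eqharm}, those with $|m|\ge2$ have negative real part. The zero with $m=0$ is real, with the sign of $-Z(0)$. Also $\re\zeta_1=(\sigma_c-\sigma)\omega^2$. So the zero $\lambda(\sigma)$ with $m=1$ crosses the imaginary axis with nonzero speed, at some $\sigma^*\to\sigma_c$ and at a point $i\omega^*\to i\omega$.

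At $\sigma=\sigma^*$, \eqref{eqlimit} gives $\Delta'(i\omega^*)/(K\tau)\to1$. The point $2i\omega^*$ has $m=2$ and $\zeta\to2\zeta_1$, so
\[
\Delta(2i\omega^*)\to2\zeta_1-\zeta_2=Z_c(2i\omega)-2Z_c(i\omega)+2\sigma_c\omega^2=:D_c .
\]
The terms proportional to $1+c$ have cancelled. Moreover $\re D_c=\re Z_c(2i\omega)+4\sigma_c\omega^2$. By Step~1, $D_c$ has a finite limit with positive real part as $c\to\infty$.

\smallskip\noindent\emph{Step 3: direction of the bifurcation.} By \eqref{eqconstraint}, $\beta=-\alpha+\alpha^2-\alpha^3+\cdots$. So by \eqref{eqlure}, a small periodic solution satisfies
\[
\Delta\,\alpha=E\,(\alpha^2-\alpha^3+\cdots),
\]
where $\Delta$ and $E$ act as Fourier multipliers. The critical eigenvector has nonzero $\alpha$ component, since the ring and the periphery are Hurwitz. We may therefore parameterise the Hopf branch by the first Fourier coefficient $\epsilon$ of $\alpha$. With frequency $\Omega=\Omega(\epsilon)$,
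\[
\alpha=\epsilon(e^{i\Omega t}+e^{-i\Omega t})+\epsilon^2\big(\alpha_0+\alpha_2e^{2i\Omega t}+\overline{\alpha_2}e^{-2i\Omega t}\big)+O(\epsilon^3).
\]
The zeroth and second harmonics give $\alpha_0=2E(0)/\Delta(0)$ and $\alpha_2=E(2i\omega^*)/\Delta(2i\omega^*)$. The first harmonic then gives
\[
\Delta(i\Omega)=\Lambda\epsilon^2+O(\epsilon^3),\qquad
\Lambda=E(i\omega^*)(2\alpha_0+2\alpha_2-3).
\]
Since $\Delta(i\Omega)=\Delta'(i\omega^*)\big(i\Omega-\lambda(\sigma)\big)(1+o(1))$ along the branch,
\[
\re\lambda(\sigma(\epsilon))=-\epsilon^2\re\frac{\Lambda}{\Delta'(i\omega^*)}+o(\epsilon^2).
\]
As $N\to\infty$, the argument of $\Delta'(i\omega^*)$ tends to $0$, and $\Lambda$ tends to
\[
\Lambda_c=E(i\omega)\Big(\frac{4W_c(0)}{Z_c(0)}+\frac{2E(2i\omega)}{D_c}-3\Big).
\]

\smallskip\noindent\emph{Step 4: choice of parameters.} As $c\to\infty$,
\[
\Lambda_c=-\frac{4c^2\omega^2}{D_c}+O(c).
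\]
Fix $c$ so large that $\re\Lambda_c<0$, and then take $N$ large. Lemma~\ref{lemhopf} applies with $\ell>0$. If $Z(0)>0$, Step~2 shows that all the noncritical eigenvalues have negative real part. Finally, take $V$ large.
\end{proof}

\subsection{Constructing the periphery}\label{secper}

Let $\cM$ be an active, nonlinear module. We construct peripheries satisfying the hypotheses of Proposition~\ref{proposc}, with $Z(0)>0$ whenever $\cM$ is unbalanced. One of the following holds.
\begin{enumerate}[label=(\Roman*)]
\item Some reaction belonging to $\cM$ has at least two reactant molecules and a product in $\cM$.
\item Case (I) fails, and each reaction belonging to $\cM$ has at most two reactant molecules.
\item Case (I) fails, and some reaction belonging to $\cM$ has at least three reactant molecules.
\end{enumerate}

\subsubsection*{Case (I)}

Let $r$ be such a reaction, with product $S_0\in\cM$. Take a shortest path $S_0,S_1,\dots,S_l$ in the influence graph from $S_0$ to a reactant of $r$, allowing $l=0$. Let $r_j$ be a reaction giving the arc from $S_{j-1}$ to $S_j$.

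The reactions $r,r_1,\dots,r_l$ are distinct. Indeed $r_j\neq r$, because $S_{j-1}$ is not a reactant of $r$. And if $r_j=r_{j'}$ with $j<j'$, there would be an arc from $S_{j-1}$ to $S_{j'}$, shortening the path.

The port is a truncated lift $A+B\to F$ of $r$. Here $A$ is a form of $S_l$, $B$ is a form of another reactant molecule of $r$, and $F$ is a form of $S_0$. The periphery is of type~1. It is the following cascade, in which each stage feeds the next and uses new forms.
\begin{itemize}
\item First, $F$ is a relay with flux $1$. The fraction $1/c$ of its flux isomerises onwards, and the rest flows out.
\item Then there is one stage for each $j=1,\dots,l$. If $S_j$ is a product of $r_j$, the stage is a relay on a form of $S_{j-1}$. Its exit is a truncated lift of $r_j$ producing the first form of the next stage.

Otherwise $S_j$ is a reactant of $r_j$, and the stage is an annihilator on forms of $S_{j-1}$ and $S_j$. It is fed at the first form, whose exit is an outflow. The second form isomerises onwards.
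\item Finally there are two relays on forms of $S_l$, the last of which isomerises to $A$.
\end{itemize}
Take $\theta=1$ throughout. Choose the fluxes of the stages after $F$ in turn, large enough to absorb what they would receive if $F$ passed on a unit flux, and balance them with inflows. Then multiply their capacities and fluxes by $1/c$. For large $c$, the flux delivered to $A$ is less than $1$. As a cascade of Hurwitz elements, the periphery is Hurwitz.

By Section~\ref{secelements}, $g=g_1/c$, where $g_1$ is independent of $c$. It is a nonzero constant divided by a polynomial of degree at least $3$ whose roots are real and negative. So $W_c=k-(\lambda+k/c)g_1$ converges uniformly on $\Hc$, and
\[
Z(\lambda)=2k-\lambda g_1(\lambda).
\]
As $\omega$ runs over $(0,\infty)$, the argument of $i\omega g_1(i\omega)$ sweeps an interval of length at least $3\pi/2$. Its real part is therefore positive at some $\omega_1$. For small $k$ we get $\re Z(i\omega_1)<0$ and $Z(0)=2k>0$.

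\subsubsection*{Cases (II) and (III)}

\emph{The wiring.} We first choose a set of species $\mathcal S$ and a list of truncated reactions on it.

In case (II), let $\mathcal S=\cM$. List the reactions belonging to $\cM$ which have size at least $2$, deleting products outside $\cM$. Each is a \emph{conversion} $X\to y'$ with $y'\neq0$, or an \emph{annihilation} $X+Y\to0$, possibly with $X=Y$. There is an annihilation because $\cM$ is nonlinear. Some conversion has at least two product molecules because $\cM$ is active.

In case (III), take three reactant molecules $X_1,X_2,X_3$ of one reaction, not necessarily of distinct species. Let $\mathcal S$ consist of their species. List four truncations of that reaction: the three annihilations $X_j+X_l\to0$ with $j<l$, and $X_1+X_2+X_3\to0$.

Give each reactant molecule in the list its own form. Call these forms \emph{entries}, except for those of $X_2$ and $X_3$ in the ternary annihilation. Each $X\in\mathcal S$ has a number $n_X\geq1$ of entries. One binary annihilation $X^*+Y^*\to0$ is chosen as the port, with forms $A$ and $B$, and with $k=1$. The remaining annihilations are realised as annihilators.

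For each $X\in\mathcal S$, add a relay on a new form of $X$, its \emph{hub}. Fix $t\in(0,1)$, to be chosen below, and connect the forms as follows.
\begin{itemize}
\item The fraction $t/n_X$ of the flux through the hub of $X$ isomerises to each entry of $X$. The rest flows out.
\item The entry of a conversion is a relay. Its exit is that conversion, with hubs as products.
\item The exit of each form in an annihilation, including $A$ and $B$, is an isomerisation to the hub of its species.
\item In each annihilation, all forms but the first are called \emph{delayed}; in the port, $B$ is delayed. Each isomerisation between a delayed form and a hub is replaced by a line.
\end{itemize}
All forms other than $A$ and $B$ make up a periphery of type~2. The lines have a common length $n$. The other relays and the annihilators have a common value of $\theta$, and the annihilators have a common value of $q$.

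\smallskip\noindent\emph{The choice of $t$.} Consider first the ideal limit $q\to\infty$, $\theta\to0$, and treat the transfer function $G$ of a line as a variable. To each entry, assign the vector of fluxes arriving at the hubs per unit flux sent towards that entry:
\[
\begin{array}{ll}
y' & \text{for a conversion }X\to y',\\[2pt]
\tfrac12(e_X-Ge_Y) & \text{for the first entry of }X+Y\to0,\\[2pt]
-\tfrac12G(e_X-Ge_Y) & \text{for its delayed entry},\\[2pt]
\tfrac13(2e_{X_1}-Ge_{X_2}-Ge_{X_3}) & \text{for the entry of the ternary annihilation}.
\end{array}
\]
For this purpose, treat the port formally as an annihilator. Let $T(G)$ be the matrix whose column $X$ is the average of these vectors over the entries of $X$. Let $T^\circ(G)$ be the same matrix with the terms from the port omitted. Then
\begin{equation}\label{eqrankone}
T=T^\circ+uw^{\mathrm t},\qquad
u=\tfrac12(e_{X^*}-Ge_{Y^*}),\qquad
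w=\frac{e_{X^*}}{n_{X^*}}-\frac{Ge_{Y^*}}{n_{Y^*}} .
\end{equation}

Separating terms even and odd in $G$, write $T(1)=T^+-T^-$ and $T(-1)=T^++T^-$, with $T^\pm\ge0$. The matrix $T(-1)$ is irreducible: in case (II) because $\cM$ is strongly connected, and in case (III) by inspection. Its column sums are at least $1$, and one of them exceeds $1$. Hence $\rho:=\rho(T(-1))>1$ is a simple eigenvalue. Also $\rho(T^\circ(-1))<\rho$.

Suppose that $\rho$ is an eigenvalue of $T(1)$, with real eigenvector $x$. Then $\rho|x|\le T(-1)|x|$. By irreducibility, equality holds and $|x|\gg0$. So $x_X$ and $x_Y$ have the same sign whenever $T^+_{YX}>0$, and opposite signs whenever $T^-_{YX}>0$. In case (III) this is impossible. In case (II) it says that the signs of $x$ balance $\cM$.

Conversely, if $\cM$ is balanced, we are in case (II), and $T(1)$ is similar to $T(-1)$ by the diagonal matrix of signs.

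Now choose $t<1$ slightly greater than $1/\rho$. Then
\begin{equation}\label{eqdets}
\rho(tT^\circ(-1))<1,\qquad \det(I-tT(-1))<0 .
\end{equation}
If $\cM$ is balanced, $\det(I-tT(1))<0$ also. If $\cM$ is unbalanced, $T(1)$ has no real eigenvalue in $[\rho,\infty)$, because $|T(1)|\le T(-1)$ and $\rho$ has been excluded. In this case $\det(I-tT(1))>0$.

\smallskip\noindent\emph{The periphery is admissible.} We must balance the fluxes and check stability. Let $T_{\mathrm{conv}}\le T^\circ(-1)$ be the part of $T$ due to conversions. Give the line leaving $B$ an inflow of $1$. The vector $\mu$ of fluxes through the hubs must satisfy
\[
\mu=tT_{\mathrm{conv}}\mu+\nu+\text{inflows},
\]
where $\nu\geq0$ comes from this line and the exits of the annihilators, and is independent of $q$. By \eqref{eqdets}, there is a positive solution with all hub inflows equal to $1$. For large $q$, every form in an annihilator is consumed faster than it is supplied, and can be balanced by an inflow. Multiplying all capacities and fluxes of the periphery by a small constant makes the fluxes delivered to $A$ and $B$ less than $1$.

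The characteristic polynomial of the periphery is the product of those of its elements with $\det(I-L(\lambda))$, where $L$ is the matrix of transfer functions from hub to hub. By Section~\ref{secelements}, $|L(\lambda)|$ is bounded on $\Hc$ by a matrix which tends to $tT^\circ(-1)$ as $q\to\infty$. So, for large $q$, \eqref{eqdets} shows that the periphery is Hurwitz, for all $\theta$ and $n$.

\smallskip\noindent\emph{The function $Z$.} The periphery does not depend on $c$, so $Z=2-g_A-g_B$. In the ideal limit, the vector $h$ of flux deviations entering the hubs satisfies
\[
h=tT^\circ h+\hat\alpha e_{X^*}+G\hat\beta e_{Y^*},\qquad
\hat p_A-\hat p_B=t\,w^{\mathrm t}h .
\]
By \eqref{eqrankone} and the matrix determinant lemma,
\[
Z=2\big(1-t\,w^{\mathrm t}(I-tT^\circ)^{-1}u\big)=2\,\frac{\det(I-tT(G))}{\det(I-tT^\circ(G))}.
\]
The denominator is positive for $G=\pm1$, because $tT^\circ(\pm1)$ has spectral radius less than $1$.

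Take $q$ and $n$ large and $\theta$ small. The true values $Z(i)$ and $Z(0)$ are then as close as we please to the values of this expression at $G=-1$ and $G=1$. Hence $\re Z(i)<0$ and $Z(0)\ne0$, with $Z(0)>0$ if $\cM$ is unbalanced.

\begin{proof}[Proof of Theorems~\ref{thmstable} and~\ref{thmosc}]
It remains only to show that (c) implies (a). If $\cR$ has an active nonlinear module, the constructions above and Proposition~\ref{proposc} give a fragment with a hyperbolic positive periodic orbit. If the module is active and unbalanced, it is nonlinear, and $Z(0)>0$, so the orbit is linearly stable. Now apply Lemma~\ref{lemfrag}.

In cases (I) and (II) no reaction is used twice, so the refinement can be taken strict. Case (III) does not arise if each reaction has at most two reactant molecules.
\end{proof}

\begin{remark}[Oscillation and Hopf bifurcation]
In \cite{banaji} it was suggested that fully open CRNs oscillate only if they admit Hopf bifurcation. This is true of families of refinements. The orbits constructed above arise in a nondegenerate Hopf bifurcation of the limit system. The bifurcation persists on the slow manifold for large $V$, and is inherited under the enlargements of Lemma~\ref{lemfrag} by \cite{BBHinherit}. So, with mass action kinetics, if any refinement of $\cR$ has a positive periodic orbit, then some refinement of $\cR$ admits a Hopf bifurcation.
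\end{remark}

\section{The occurrence of oscillation in reversible and in small CRNs}

\begin{proof}[Proof of Proposition~\ref{proprev}]
If each reaction involves at most two molecules, no module is active. Otherwise, consider a pair $y\rightleftharpoons y'$ involving at least three. All its species lie in one module, which is therefore active. If $y$ and $y'$ are both nonzero, one direction has two reactant molecules and a product in the module. If not, one direction has three reactant molecules. In either case the module is unbalanced, and Theorem~\ref{thmstable} applies.
\end{proof}

Up to isomorphism there are 14 fully open, at most bimolecular CRNs with two species and one non-flow reaction. None oscillates with mass action kinetics \cite{banaji}. Inspecting the list gives the following.

\begin{prop}
Of these 14 CRNs, those with non-flow reaction
\[
2X\to X,\qquad 2X\to X+Y,\qquad X+Y\to X\qquad\text{or}\qquad X+Y\to2Y
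\]
have strict refinements admitting an SPPO with mass action kinetics. No refinement of the other ten has a positive periodic orbit with mass action kinetics.
\end{prop}
\begin{proof}
Each of the four reactions listed falls under case (I). The module $\{X\}$ of $X\to2X$ is active but not nonlinear. The remaining nine networks have no active module.
\end{proof}

\begin{example}[Catalysed degradation]
For $X+Y\to X$, the fragment of case (I) consists of flows and
\[
A+B\to F\to F'\to F''\to A,\qquad A\to F_1\to\dots\to F_N\to A .
\]
Here $B$ is the substrate $Y$, and all other species are forms of the catalyst $X$. There is one nonlinear reaction, and no non-flow reaction increases the number of molecules. For large $N$, this network admits stable oscillation.
\end{example}

\begin{example}[The role of signs]
The fully open extensions of
\[
X\to2X,\quad 2X\to0\qquad\qquad\text{and}\qquad\qquad X\to2X,\quad X+Y\to0
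\]
each have a single module, which is active and nonlinear. The first is unbalanced, so it has a strict refinement admitting an SPPO with mass action kinetics. The second is balanced by $s(X)=-s(Y)$. It has a strict refinement admitting an NPPO, but no refinement admitting an SPPO, even with positive general kinetics.
\end{example}

\section{Conclusions}

With mass action kinetics, fully open CRNs fall into three classes:
\begin{itemize}
\item if no module is active and nonlinear, no refinement has a positive periodic orbit;
\item if there are such modules but all are balanced, some refinement has a hyperbolic positive periodic orbit, and none has a linearly stable one;
\item otherwise, some refinement has a linearly stable positive periodic orbit.
\end{itemize}
Any condition excluding stable oscillation in a fully open network of the third class must therefore depend on the absence of hidden first order steps. Also, the large difference between mass action and more flexible kinetics observed in \cite{banaji} disappears, as far as the capacity for stable oscillation is concerned, once refinement is allowed.

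Several questions are left open. The proof gives no useful bound on the number of forms required. The ring is a driven cycle, and the classification may change if the isomerisations must satisfy detailed balance. In case (III) one reaction is used four times, and we have not determined when a strict refinement suffices. Finally, the constructions rely on inflows and outflows. A classification for networks with conservation laws would be of particular interest for systems such as the dual futile cycle, in which Hopf bifurcation with mass action kinetics has recently been excluded \cite{vassenaDual}.

\end{document}
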